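\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,scale=0.78]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmAone}{Theorem A-1}
\newtheorem*{thmAtwo}{Theorem A-2}
\newtheorem*{thmAthree}{Theorem A-3}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{define}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\varepsilon}
\newcommand{\Gtp}{\Gamma_{\rm tp}}

\title[Two-phase stagnation points with gravity]{Classification and existence of stagnation points for two-phase inviscid fluids in a gravity field}
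\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R35, 76B15; Secondary 35Q35, 35B44}
\keywords{Free boundary; Two-phase fluid; Stagnation point; Stokes corner; Variational solution.}

\begin{document}

\begin{abstract}
We study two steady inviscid fluids under gravity in the plane, near a point where they meet and one of them comes to rest. Du and Ji derived Stokes-type corners at such points from a sharp Bernstein estimate, smoothness of the free boundaries and a topological assumption. We classify these points for all variational solutions, with none of these hypotheses, and we prove that every case of the classification occurs.

Either the moving fluid has full density, or its boundary has a unique tangent, of inclination $\theta_0$. In the second case the stagnant fluid forms the symmetric Stokes corner, or a tilted $120^\circ$ corner, or a hydrostatic wedge with a horizontal side. Tilted corners exist exactly for $0<|\theta_0|<\pi/3$ with $|\theta_0|\neq\pi/6$. They force a logarithmic singularity, with an explicit coefficient, on the boundary of the moving fluid, which is therefore not $C^{1,1}$. We also show that the two fluids can stagnate at the same point, and that an additional free boundary inequality prevents this.
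\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Two-phase Bernoulli-type problem with gravity}

In this paper we determine the local shape of two steady, incompressible, irrotational fluids near a stagnation point on their common boundary. The stream function $u$ is positive in fluid 1, negative in fluid 2, and zero in the air. Write $u^\pm=\max\{\pm u,0\}$ and $\Gtp=\partial\{u>0\}\cap\partial\{u<0\}$. In the normalization of Du and Ji \cite{DJ}, Bernoulli's law and the continuity of the pressure give
\begin{equation}\label{fbp}
\begin{cases}
\Delta u=0 &\text{in }\{u\ne0\},\\
|\nabla u^+|^2=-x_2 &\text{on }\partial\{u>0\}\setminus\Gtp,\\
|\nabla u^-|^2=\lambda^2-x_2 &\text{on }\partial\{u<0\}\setminus\Gtp,\\
|\nabla u^-|^2-|\nabla u^+|^2=\lambda^2 &\text{on }\Gtp,
\end{cases}
\end{equation}
with a constant $\lambda\ge0$. The surface of fluid 1 stagnates at the height $x_2=0$. If $\lambda>0$, fluid 2 keeps moving there, and we speak of the \emph{partial-degenerate case}. If $\lambda=0$, we speak of the \emph{complete-degenerate case}.

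\subsection{Variational approach and earlier work}

We place the point under study at the origin, and let $D$ be a disk centered there. We use the class of solutions of \cite[Appendix B]{DJ}.

\begin{define}\label{def}
A function $u\in W^{1,2}(D)\cap C(D)\cap C^2(\{u\neq0\})$ is a \emph{variational solution} of \eqref{fbp} if $u\le0$ in $\{x_2\ge0\}$ ($u=0$ there when $\lambda=0$), and
\[
\int_D\Big(|\nabla u|^2\dv\varphi-2\nabla u\,D\varphi\,\nabla u+\chi_{\{u>0\}}\dv(-x_2\varphi)+\chi_{\{u<0\}}\dv\big((\lambda^2-x_2)\varphi\big)\Big)dx=0
\]
for all $\varphi\in C^1_c(D;\R^2)$. The origin is a \emph{two-phase stagnation point} if $0\in\Gtp$ and $u^+(x)=o(|x|)$.
\end{define}

The regularity theory away from stagnation points is due to Alt, Caffarelli and Friedman \cite{ACF}, to De Silva, Ferrari and Salsa \cite{DS,DFS}, and, at branch points, to De Philippis, Spolaor and Velichkov \cite{DSV}, among others. For one fluid, the $120^\circ$ corner conjectured by Stokes was established by Amick, Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{Pl}. V\u arv\u aruc\u a and Weiss \cite{VW} gave a blow-up proof which needs no symmetry but assumes a Bernstein estimate. Du, Pu and Yang \cite{DPY} exclude cusps under a weaker form of that estimate. Du, Yang and Zhang \cite{DYZ} recently removed it altogether, by adapting the Hopf differential method of De Philippis, Hirsch and Nahon \cite{DHN}. These one-phase results do not apply to $u^+$, which is not stationary across its unknown interface with fluid 2.

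The two-phase stagnation points of \eqref{fbp} were first analyzed by Du and Ji \cite{DJ}. For $\lambda>0$ they assume that
\begin{itemize}
\item the strong Bernstein estimate $|\nabla u^+|^2\le x_2^-$ holds;
\item $u$ is a \emph{weak solution}, that is, a variational solution for which $\partial\{u<0\}$ and $\partial\{u>0\}\cap\{x_2<0\}$ are locally $C^{2,\alpha}$ curves;
\item $\{u=0\}$ has locally finitely many components, or $\partial\{u>0\}$ is an injective curve.
\end{itemize}
Their Theorems A-1 and A-2 state that fluid 2 is asymptotic to a half-plane of inclination $\theta_0$, and that fluid 1 forms a $120^\circ$ corner. The corner is either symmetric, or tilted so that one side lies on fluid 2, with $|\theta_0|\le\pi/3$. The existence of tilted corners is not addressed. The proofs also use the additional free boundary condition $|\nabla u^+|^2\ge -x_2$, in the form
\begin{equation}\label{add}
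\Delta u^+\ \ge\ \sqrt{x_2^-}\ \mathcal H^1\lfloor_{\partial\{u>0\}} .
\end{equation}
This condition is asserted for all variational solutions in \cite[Appendix A]{DJ}, but it is an independent hypothesis. For instance, $ax_1^+-\sqrt{a^2+\lambda^2}\,x_1^-$ satisfies the integral identity of Definition \ref{def} for every $a>0$. Physically, \eqref{add} says that the pressure on the interface does not exceed that of the air.

Related configurations appear elsewhere. At a rigid wall, the alternative between a $120^\circ$ angle and a horizontal surface is classical at the formal level; see Dagan and Tulin \cite{DT}. Rotated or asymmetric corners arise as possible blow-up limits for gravity currents \cite{CWW} and in electrohydrodynamics \cite{DZ}.

\subsection{Main results and organization of the paper}

Let $(\rho,\theta)$ be polar coordinates, and put
\[
S(\Theta_1,\Theta_2)=\{\Theta_1<\theta<\Theta_2\},\qquad \Sigma=\partial\{u<0\},\qquad \nu_0=(\sin\theta_0,-\cos\theta_0).
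\]
Our first result assumes nothing beyond Definition \ref{def}.

\begin{thmAone}[Classification]
Let $u$ be a variational solution with $\lambda>0$, and let the origin be a two-phase stagnation point. Then exactly one of the following holds.

\smallskip
{\bf (I) (Trapped case)} The set $\{u<0\}$ has density $1$ at the origin, and $u^+=O(|x|^N)$ for every $N$.

\smallskip
{\bf (II) (Half-plane case)} Near the origin $\Sigma$ is a bi-Lipschitz arc, and there is an angle $\theta_0$ such that
\[
u^-(x)=\lambda(x\cdot\nu_0)^-+O\big(|x|^2\log(1/|x|)\big).
\]
After a reflection in $x_1$ we may take $\theta_0\in[0,\pi]$. There are a sector $K=S(\Theta_1,\Theta_2)$ and a number $A\ge0$, given by one row of Table \ref{tab}, such that, as $r\to0+$,
\[
\frac{u^+(rx)}{r^{3/2}}\to V_0=\frac23A\rho^{3/2}\sin\Big(\frac32(\theta-\Theta_1)\Big)\chi_K,\qquad \chi_{\{u>0\}}(rx)\to\chi_K .
\]
The first limit is locally uniform and strong in $W^{1,2}_\loc(\R^2)$. The second holds in $L^1_\loc(\R^2)$.
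\end{thmAone}

\begin{table}[ht]
\caption{The profiles in the half-plane case.}\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|}
\hline
Profile & Range of $\theta_0$ & $K$ & $A^2$ & $\kappa$\\ \hline
(i) Stokes corner & $[0,\frac\pi6]$ & $S(-\frac{5\pi}6,-\frac\pi6)$ & $\frac12$ & $0$\\ \hline
(ii) Tilted corner & $(0,\frac\pi3)\setminus\{\frac\pi6\}$ & $S(\theta_0-\pi,\theta_0-\frac\pi3)$ & $\sin(\frac\pi3-\theta_0)$ & $\sqrt3\sin(\theta_0-\frac\pi6)$\\ \hline
(iii) Hydrostatic & $[0,\pi]$ & $S(\theta_0-\pi,0)$ & $0$ & $\sin\theta_0$\\ \hline
\end{tabular}
\end{table}

In rows (ii) and (iii) we have $\kappa=\sin\theta_0-A^2$. This is the rate at which the pressure grows along the interface. At $\theta_0=\pi/6$ the formulas of row (ii) reduce to row (i). At $\theta_0=\pi$ the sector in row (iii) is empty, and fluid 1 lies in a cusp on top of fluid 2.

The next theorem describes the free boundaries.

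\begin{thmAtwo}[Free boundaries]
In case {\rm(II)} of Theorem A-1 the following hold.

\smallskip
{\bf (1) (Profile of $\partial\{u<0\}$)} As $x\to0$ along $\Sigma$,
\begin{equation}\label{loglaw}
x\cdot\nu_0=\frac{\kappa+o(1)}{4\pi\lambda^2}\,|x|^2\log\frac1{|x|}.
\end{equation}
In particular, $\Sigma$ is not $C^{1,1}$ at a tilted corner.

\smallskip
{\bf (2) (Profile of $\partial\{u>0\}$)} Suppose that the profile is {\rm(i)} or {\rm(ii)}. If $\theta_0=\pi/6$, suppose also that $\Sigma$ is $C^{2,\alpha}$. Then, near the origin, $\Sigma$ is a $C^{1,\alpha}$ curve for some $\alpha>0$, and $\partial\{u>0\}$ is the union of two graphs which are $C^1$ up to the origin and tangent to the sides of $K$. If $\theta_0\ne\pi/6$, then $\Gtp$ is locally $\{0\}$ in case {\rm(i)} and the whole left graph in case {\rm(ii)}.
\end{thmAtwo}

The classification cannot be shortened.

\begin{thmAthree}[Existence]
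Let $\lambda>0$. Case {\rm(I)}, and every row of Table \ref{tab} with every $\theta_0$ in its range, is realized by a variational solution in a disk. For row {\rm(iii)} with $\theta_0\le\pi/3$, our solution vanishes on a dividing streamline inside fluid 1. In all other cases it solves \eqref{fbp} classically away from the origin.
\end{thmAthree}

Under the additional condition we recover the corners of \cite{DJ}, without the Bernstein estimate or smoothness, and with the optimal range of angles.

\begin{cor}\label{cor}
In Theorem A-1 assume \eqref{add}. Then {\rm(II)} holds with $\theta_0\le\pi/6$, and {\rm(iii)} is possible only for $\theta_0=0$. If moreover $\{u=0\}$ has finitely many components near the origin, or $\partial\{u>0\}$ is a curve there, then the profile is {\rm(i)}, or {\rm(ii)} with $0<\theta_0<\pi/6$. All these corners occur under these hypotheses.
\end{cor}

\begin{rem}
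The symmetry of the corner is thus never broken for weak solutions in the sense of \cite{DJ}, by \eqref{loglaw}. Nor is it broken when both \eqref{add} and the strong Bernstein estimate hold, because the latter gives $A^2\le\sin\theta_0$ in row (ii). To see tilted corners one has to leave that setting.

On the other hand, \eqref{add} cannot be omitted from \cite[Theorem A-1]{DJ}. Our example for (I) satisfies the stated hypotheses of its part (1), and $u^-$ blows up to $\lambda|x_2|$. Our example for (iii) with $\theta_0=0$ satisfies those of its part (2), and has no corner.
\end{rem}

The same condition decides the complete-degenerate case. The second part of the next theorem is a corrected form of the exclusion of two-phase points in \cite[Theorem B]{DJ}. It needs no Bernstein estimate, smoothness or topological assumption.

\begin{thmB}[Complete-degenerate case]
Let $\lambda=0$.

{\bf (1)} There is a weak solution with $|\nabla u|^2\le x_2^-$ and $\{u=0\}$ connected, such that $0\in\Gtp$ and $\nabla u^\pm(0)=0$.

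{\bf (2)} If $u$ is a variational solution and both $u$ and $-u$ satisfy \eqref{add}, then $0\notin\Gtp$.
\end{thmB}

\begin{rem}
Some finer questions are not settled here. For a general variational solution with profile (i) and $\theta_0=\pi/6$, we prove that $\partial\{u>0\}$ is tangent to $\partial K$ (Proposition \ref{nocusp}), but not that it is $C^1$. In cases (I) and (iii) we prove no regularity of $\partial\{u>0\}$. We do not decide whether (iii) occurs at $\theta_0=\pi/3$ without a dividing streamline.
\end{rem}

The main difficulty is that fluid 1 leans on an unknown wall $\Sigma$. The regularity of $\Sigma$ depends on the growth of $u^+$, and conversely. We first show that $\Sigma$ is flat at all scales. We then use the square integral in the monotonicity formula of fluid 2 to prove a Hopf lemma on the \emph{opposite} side of $\Sigma$. This yields $u^+=O(|x|^{3/2})$, and only afterwards the tangent of $\Sigma$. A monotonicity formula for $u^+$ is needed only in the limit, where the wall is straight. For existence, the hydrostatic profiles lead to a singular perturbation which resonates with short gravity waves. We avoid the resonance by matching along a line inside the fluid.

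Section \ref{sec2} proves Theorems A-1 and A-2, Section \ref{sec3} proves Theorem A-3, and Section \ref{sec4} proves Theorem B. Condition \eqref{add} and Corollary \ref{cor} are treated in Appendix \ref{app}.

\section{The partial-degenerate case}\label{sec2}

We identify $\R^2$ with $\mathbb C$, and pass to subsequences without comment. The \emph{density of a set in a disk} is the fraction of the area that it occupies. For a solution $u$ as in Theorem A-1 we write
\[
v=u^+,\qquad\chi_\pm=\chi_{\{\pm u>0\}},\qquad \Omega=D\setminus\overline{\{u<0\}},\qquad d=\operatorname{dist}(\cdot,\Sigma).
\]

\subsection{Compactness and monotonicity formula}

Let $u\in C\cap W^{1,2}_\loc$ be harmonic in $\{u\ne0\}$. Then $u^\pm$ are subharmonic and $\Delta(u^\pm)^2=2|\nabla u^\pm|^2$. Hence $L^2_\loc$ convergence within this class of functions implies strong $W^{1,2}_\loc$ convergence. We call $u$ \emph{stationary with data} $(Q,f)\in L^\infty_\loc$ if
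\[
\dv T=f,\qquad T=(|\nabla u|^2+Q)I-2\nabla u\otimes\nabla u .
\]
A variational solution is stationary with
\[
Q=-x_2\chi_++(\lambda^2-x_2)\chi_-,\qquad f=-(\chi_++\chi_-)e_2 .
\]
Its harmonicity follows from $\Delta u\,\nabla u=0$ in $\{u\neq0\}$. The rescaling $u(b+\rho x)/N$ has data $(\rho^2Q/N^2,\rho^3f/N^2)$.

Two consequences of stationarity will be used often. First, $\nabla Q=f$ in the interior of $\{u=0\}$. Second, suppose that $u$ vanishes on a segment and that $u$ and $Q$ are smooth up to it on each side. Then $Q-|\nabla u|^2$ does not jump across it. We call this the \emph{jump rule}.

As in \cite{DHN,DYZ}, we rewrite stationarity in terms of the Hopf differential $H=(\partial_1u-i\partial_2u)^2$:
\begin{equation}\label{hopf}
\bar\partial H=\partial Q-\tfrac12\bar f .
\end{equation}

\begin{lem}\label{compact}
Let $u_k$ be stationary, with $u_k,Q_k,f_k$ locally bounded. Then $u_k\to u$ locally uniformly and in $W^{1,2}_\loc$, $Q_k\to Q$ strongly in $L^2_\loc$, $f_k\rightharpoonup f$, and $u$ is stationary with data $(Q,f)$. Moreover, near any point $a$ a stationary function satisfies $|u(x)-u(a)|^2\le C|x-a|^2\log(1/|x-a|)$.
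\end{lem}

\begin{proof}
Fix a disk $B$ compactly contained in the domain. By \eqref{hopf}, $H_k$ is in $B$ the sum of the Beurling transform of $Q_k\chi_B$, the Cauchy transform of $-\bar f_k\chi_B/2$, and a holomorphic function. Since $H_k$ is bounded in $L^1(B)$, it is locally bounded in BMO, and so in every $L^p$. This gives the convergence of $u_k$ and, by interpolation, the strong $L^2_\loc$ convergence of $H_k$. The same decomposition for the conjugate equation $\bar\partial Q_k=\partial\bar H_k+f_k/2$ gives the strong convergence of $Q_k$. Finally, the BMO bound implies $\fint_{B_r(a)}|\nabla u|^4\le C\log^2(1/r)$, and Morrey's inequality gives the last claim.
\end{proof}

For $\beta>0$ put
\[
h_\beta(a,r)=r^{-2\beta-1}\int_{\partial B_r(a)}u^2,\qquad M_\beta(a,r)=r^{-2\beta}\int_{B_r(a)}(|\nabla u|^2+Q)-\beta h_\beta(a,r).
\]
Radial test fields give $r\int_{\partial B_r(a)}(|\nabla u|^2+Q-2u_r^2)=\int_{B_r(a)}(2Q+f\cdot(x-a))$. Together with $\int_{B_r}|\nabla u|^2=\int_{\partial B_r}uu_r$, this yields the formulas of Weiss type \cite{W,VW}
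\begin{align}
M_\beta'&=2r^{-2\beta}\int_{\partial B_r(a)}\Big(u_r-\frac{\beta u}r\Big)^2+r^{-2\beta-1}\int_{B_r(a)}\big((2-2\beta)Q+f\cdot(x-a)\big),\label{weiss}\\
rh_\beta'&=2M_\beta-2r^{-2\beta}\int_{B_r(a)}Q .\label{hprime}
\end{align}
We abbreviate $M=M_1$ and $h=h_1$. The function $M+Cr\|f\|_\infty$ is nondecreasing. The next lemma needs no Lipschitz bound; for Lipschitz one-phase solutions compare \cite{KW}.

\begin{lem}\label{lower}
Let $u$ be stationary and $u(a)=0$. Then $M(a,0+)$ is finite and is a limit point of $\bar Q(r)=r^{-2}\int_{B_r(a)}Q$ as $r\to0$. If $a\in\partial\{u<0\}$, then, with norms taken over $B_{2r}(a)$,
\begin{equation}\label{low}
M(a,r)\ge\tfrac\pi2\lambda^2-C\big(\|Q-\lambda^2\chi_{\{u<0\}}\|_\infty+r\|f\|_\infty\big).
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{compact} gives $h\le C\log(1/r)$. By \eqref{hprime}, this excludes $M(a,0+)=-\infty$. The Cauchy--Schwarz inequality in \eqref{weiss} gives
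\[
M'+C\ge\frac{(rh')^2}{2rh}\ge c\,\frac{(M-\bar Q)^2}{r\log(1/r)} .
\]
The left side is integrable at $0$, so $\liminf|M-\bar Q|=0$. By monotonicity, \eqref{low} follows at all points where a disk contained in $\{u<0\}$ touches $\partial\{u<0\}$. These points are dense in $\partial\{u<0\}$, and $M(\cdot,r)$ is continuous.
\end{proof}

\subsection{Blow-up analysis for the negative phase}

A \emph{half-plane solution} is a function $-\lambda(x\cdot\nu)^-$ with $|\nu|=1$. We call a sequence of stationary functions \emph{admissible} if $Q_k-\lambda^2\chi_{\{u_k<0\}}\to0$ and $f_k\to0$ in $L^\infty_\loc$.

\begin{lem}\label{tri}
Let $u_k$ be admissible on disks exhausting $\R^2$. Suppose that $M_k(0,t)$ tends to a finite limit independent of $t>0$, and that $\min_\pm\|\nabla u_k^\pm\|_{L^2(B_1)}\to0$. Then the density of $\{u_k<0\}$ in $B_1$ tends to $0$, $\frac12$ or $1$. If it tends to $\frac12$, then $u_k$ converges to a half-plane solution.
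\end{lem}

\begin{proof}
By \eqref{hprime}, $th_k'$ is locally bounded. Suppose first that $h_k(0,1)\to\infty$. Then $u_k/\sqrt{h_k(0,1)}$ converges to a function $U\not\equiv0$ with zero data. It is $1$-homogeneous by \eqref{weiss}, and it has one sign. Its Hopf differential is holomorphic, so $U\ne0$ almost everywhere. Thus the density tends to $0$ or $1$.

Otherwise $u_k$ converges to a $1$-homogeneous function $U$ of one sign, with data $(\lambda^2\chi,0)$. Here $\chi\in\{0,1\}$ is the strong limit of $\chi_{\{u_k<0\}}$. If $U\equiv0$, or if $U\ne0$ almost everywhere, then $\chi$ is constant. In the remaining case $U$ is linear with slope $\gamma>0$ on one half-plane. On the other half-plane $U$ vanishes and $\chi$ equals a constant $\chi'$. If $U\ge0$, the jump rule gives $-\gamma^2=\lambda^2\chi'$, which is impossible. If $U\le0$, it gives $\lambda^2-\gamma^2=\lambda^2\chi'$. Hence $\chi'=0$ and $\gamma=\lambda$.
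\end{proof}

\begin{lem}[Flatness persists]\label{flat}
Let $u_k$ be admissible in $B_4$, let $0\in\partial\{u_k<0\}$, and let $u_k$ converge uniformly to a half-plane solution. Then $M_k(0,\rho)\to\pi\lambda^2/2$ uniformly for $0<\rho\le1$. For any $\rho_k\to0$, the functions $u_k(\rho_kx)/\rho_k$ converge, along a subsequence, to a half-plane solution.
\end{lem}

\begin{proof}
By the jump rule, $\chi_{\{u_k<0\}}$ converges to the characteristic function of a half-plane. So $M_k(0,1)\to\pi\lambda^2/2$, and the first claim follows from monotonicity and \eqref{low}.

By the monotonicity formula of \cite{ACF}, the product $\fint_{B_\rho}|\nabla u_k^+|^2\fint_{B_\rho}|\nabla u_k^-|^2$ is nondecreasing in $\rho$. It therefore tends to $0$ uniformly for $\rho\le1$. Thus Lemma \ref{tri} applies along every sequence of radii tending to $0$. The density of $\{u_k<0\}$ in $B_\rho$ is continuous in $\rho$, and it tends to $\frac12$ along radii that tend to $0$ slowly. It cannot pass through $\frac14$ or $\frac34$ for large $k$. Hence it tends to $\frac12$ along $\rho_k$ as well.
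\end{proof}

We return to the solution $u$ of Theorem A-1. Since $u^+=o(|x|)$, Lemma \ref{tri} applies to $u(r_kx)/r_k$ for all $r_k\to0$. By continuity in $r$, the set $\{u<0\}$ has a density at the origin, equal to $0$, $\frac12$ or $1$. Lemma \ref{lower} excludes the value $0$.

If $\vartheta$ is the density of $\{v>0\}$ in $B_t(b)$, the mean value inequality gives
\begin{equation}\label{mvi}
\sup_{B_{t/2}(b)}v\le4\vartheta\sup_{B_t(b)}v .
\end{equation}
So when $\{u<0\}$ has density $1$, we get $v=O(|x|^N)$ for all $N$. This is case (I).

\emph{For the rest of Section \ref{sec2} we assume that the density is $\frac12$.} Let $a_k\in\Sigma$ and $(a_k,\rho_k)\to0$. Apply Lemma \ref{flat} to $u(a_k+r_kx)/r_k$ with $r_k=(|a_k|+\rho_k)^{1/2}$. We find that
\begin{equation}\label{reif}
M(a_k,\rho_k)\to\tfrac\pi2\lambda^2,\qquad u(a_k+\rho_kx)/\rho_k\to-\lambda(x\cdot\nu)^-
\end{equation}
for some $\nu$. The same holds about every other point of $\Sigma$ within distance $O(\rho_k)$ of $a_k$. Hence the rescaled copies of $\Sigma$, $\{u<0\}$ and $\Omega$ converge locally in the Hausdorff sense to the line $\{x\cdot\nu=0\}$ and its two sides. Taking $\rho_k=d(x_k)$, we also see that $|\nabla u(x)|\to\lambda$ as $x\to0$ in $\{u<0\}$.

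The second part of the next proposition substitutes for the missing $C^{1,\alpha}$ regularity of $\Sigma$. We write $B^\pm$ for the upper and lower halves of a disk $B$ centered on the real axis.

\begin{prop}\label{hodo}
{\rm(a)} There is a bi-Lipschitz map $Z$ from a disk $B$ centered at $0$ onto a neighborhood of $0$, with $Z(0)=0$. It maps $B^+$, $B\cap\R$ and $B^-$ into $\{u<0\}$, $\Sigma$ and $\Omega$ respectively. In $B^+$ it is holomorphic, $u^-(Z(w))=\lambda\Im w$, and $|Z'(w)|\to1$ as $w\to0$.

{\rm(b)} There is a conformal map $\Psi$ from $Z(B^-)$ onto an upper half-disk, real on $\Sigma$, with $\Psi(0)=0$ and the following property. As $(a,\rho)\to0$ with $a\in\Sigma$, the maps $(\Psi(a+\rho x)-\Psi(a))/\rho$ approach the set of rotations, uniformly on bounded sets.
\end{prop}

\begin{proof}
(a) Fix a small $\delta>0$, and choose $r_0$ so that $|\log(|\nabla u|/\lambda)|\le\delta$ in $\{u<0\}\cap B_{r_0}$. Near a point of $\{u<0\}$ very close to $0$, write $u^-=\lambda\Im W$ with $W$ holomorphic and purely imaginary at that point. The local inverse $Z$ of $W$ satisfies $u^-\circ Z=\lambda\Im w$ and $|Z'|\le e^\delta$. It can therefore be continued along segments to all of $B^+_{r_0/4}$, and it extends continuously to the diameter. The function $L=\log Z'$ has $|\Re L|\le\delta$. Hence $|L'|\le C\delta/\Im w$ in a smaller half-disk.

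Extend $Z$ to the lower half-disk by Becker's formula \cite{Be}:
\[
Z(w)=Z(\bar w)+(w-\bar w)Z'(\bar w),\qquad \mu(w):=\frac{\bar\partial Z}{\partial Z}=(w-\bar w)L'(\bar w).
\]
Given $w_1,w_2$, put $w_*=\Re w_1+i(|\Im w_1|+|w_1-w_2|)$, and join $w_1$ to $w_2$ by two segments of slopes $\pm1$. On this path,
\[
|DZ(w)-Z'(w_*)|\le C\delta\big(1+\log^+(\Im w_*/|\Im w|)\big).
\]
Integration gives
\begin{equation}\label{bilip}
|Z(w_2)-Z(w_1)-Z'(w_*)(w_2-w_1)|\le C\delta|w_2-w_1| .
\end{equation}
So $Z$ is bi-Lipschitz, and its image contains a neighborhood of $0$. The diameter is mapped into $\Sigma$. For real $\xi$, the points $Z(\xi\pm it)$ are symmetric about $Z(\xi)$ up to an error $C\delta t$, and $u^-(Z(\xi+it))=\lambda t$. By the flatness in \eqref{reif}, it follows that $Z(\xi-it)\in\Omega$. A real translation now gives (a). Note that $\mu(w)\to0$ as $w\to0$, and that $\delta$ may be replaced by $o(1)$ in \eqref{bilip} as $w_1,w_2\to0$.

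(b) \emph{Step 1.} For $a\in\Sigma$, the function $g=(x-a)\cdot\nabla u-u$ is harmonic in $\{u<0\}$. Since $D^2u$ is trace-free, $|\nabla g|=|x-a|\,\|D^2u\|$. Interior estimates, \eqref{weiss} and \eqref{reif} give, as $(a,r)\to0$,
\[
\int_{B_r(a)\cap\{u<0\}}\frac{d^2\|D^2u\|^2}{|x-a|^2}\le C\int_{B_{2r}(a)}\frac{g^2}{|x-a|^4}\le C\big(M(a,2r)-M(a,0+)\big)+Cr=o(1).
\]
In the variable $w$ this says that
\begin{equation}\label{square}
\int_{B_r^-(\xi)}\frac{|\mu|^2}{|w-\xi|^2}\to0\qquad\text{as }(\xi,r)\to0,\ \xi\in\R .
\end{equation}

\emph{Step 2.} Let $\Psi_0$ map $Z(B^-)$ conformally onto $B^-$, so that $F=\Psi_0\circ Z$ fixes $0$ and the ends of the diameter. Extend $F$ to $B$ by reflection. Both $Z$ and $F$ have dilatation $\mu$ in $B^-$. In $B^+$ their dilatations are $0$ and $\overline{\mu(\bar w)}$.

Let $\Phi$ be either map, and put $\ell_\Phi(\xi,r)=|\Phi(\xi+r)-\Phi(\xi)|/r$. The dilatation $\mu_\Phi$ tends to $0$ at the origin. By the compactness of normalized quasiconformal maps,
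\begin{equation}\label{qc}
\frac{\Phi(\xi+rw)-\Phi(\xi)}{\Phi(\xi+r)-\Phi(\xi)}\to w\qquad\text{locally uniformly, as }(\xi,r)\to0 .
\end{equation}
Let $\mathcal A=\{\rho<|w-\xi|<r\}$ with $\rho\le r/2$, and normalize moduli so that $\operatorname{mod}\mathcal A=\log(r/\rho)$. The length--area inequalities of Reich and Walczak \cite{RW} state that
\[
\int_\rho^r\Big(\fint_{|w-\xi|=t}D_-\Big)^{-1}\frac{dt}t\le\operatorname{mod}\Phi(\mathcal A)\le\frac1{2\pi}\int_{\mathcal A}\frac{D_+}{|w-\xi|^2},\qquad D_\pm=\frac{\big|1\pm\mu_\Phi\frac{\bar w-\xi}{w-\xi}\big|^2}{1-|\mu_\Phi|^2}.
\]
The two bounds agree to first order in $\mu_\Phi$; on the left use $1/s\ge2-s$. The quadratic errors are $o(1)$ by \eqref{square}. By \eqref{qc}, $\Phi(\mathcal A)$ is almost a round annulus. Therefore, uniformly in $\rho$,
\[
\log\frac{\ell_\Phi(\xi,r)}{\ell_\Phi(\xi,\rho)}=\frac1\pi\Re\int_{\mathcal A}\frac{\mu_\Phi}{(w-\xi)^2}+o(1).
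\]
For $\Phi=Z$ the left side is $o(1)$, by \eqref{bilip}. For $\Phi=F$ the integral term is exactly twice that for $Z$. So $\ell_F(\xi,r)/\ell_F(\xi,\rho)\to1$ uniformly in $\rho$. Since $\ell_F(\cdot,r)$ is continuous, $\ell_F$ has a limit $c\in(0,\infty)$ at $(0,0)$. By \eqref{qc}, the map $\Psi=-\Psi_0/c$ has the stated property.
\end{proof}

In particular $|\Psi(x)|/|x|$, $\Im\Psi(x)/d(x)$ and $|\Psi'(x)|$ all tend to $1$ as $x\to0$ in $\Omega$.

\subsection{Growth of the positive phase}

The function $v$ is stationary in $\Omega$, with data $(-x_2\chi_+,-\chi_+e_2)$. Let $b_k\in\overline\Omega$ and $(b_k,\rho_k)\to0$. Suppose that $v_k=v(b_k+\rho_kx)/N_k$ and its data are locally bounded, in a disk or in the plane. The sets $(\Omega-b_k)/\rho_k$ converge to a set $P$, which is a half-plane or the plane.

When $P$ is a half-plane, we use orthonormal coordinates $(s,n)$ with $P=\{n>0\}$. The function $v_k$ is subharmonic and vanishes for $n\le-o(1)$, so $v_k\le C(n+o(1))^+$ locally. With Lemma \ref{compact}, we get $v_k\to V$ locally uniformly and in $W^{1,2}_\loc$, also across $\partial P$. The limit is stationary in $P$, and it vanishes outside $P$ together with its data. We call $V$ a \emph{limit flow}.

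\begin{lem}\label{limit}
Let $V$ be a limit flow in a half-plane $P$.

{\rm(a)} Formula \eqref{weiss} holds for $V$ about every $a\in\partial P$.

{\rm(b)} If $V$ is global, has zero data, and $V=O(|x|^{3/2})$ at infinity, then $V=\gamma n^+$ for some $\gamma\ge0$.

{\rm(c)} Let $V$ be global, with $f=0$, $Q\in\{0,q\}$ and $Q=q$ in $\{V>0\}$, where $q\ge0$ is a constant. Suppose that $\gamma(n-1)\le V\le\gamma n$ in $P$ for some $\gamma>0$, and that $V$ vanishes at a point of $P$. Then $\gamma^2=q$.
\end{lem}

\begin{proof}
Locally $V\le Cn^+$. For $a\in\partial P$, the number $\gamma_\rho=\sup_{B_\rho(a)\cap P}V/n$ decreases to a limit $\gamma(a)$ as $\rho\to0$. For $R>1$, the function $\gamma_{R\rho}n-V(a+\rho x)/\rho$ is nonnegative and superharmonic in $B_R\cap P$. The infimum over $B_1\cap P$ of its quotient by $n$ tends to $0$. By the mean value inequality and Hopf's barrier, it tends to $0$ in $L^1_\loc$. Thus
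\begin{equation}\label{slope}
V(a+\rho x)/\rho\to\gamma(a)n^+\qquad\text{in }W^{1,2}_\loc,
\end{equation}
with bounds that are locally uniform in $a$.

(a) By \eqref{slope} and dominated convergence, $\rho^{-1}\int_{\{0<n<2\rho\}}|\partial_sV|^2\to0$ locally, while $\rho^{-1}\int_{\{0<n<2\rho\}}|T|$ stays locally bounded. Let $\varphi$ be tangent to $\partial P$, and test $\dv T=f$ with $\varphi\min\{1,(n/\rho-1)^+\}$. The derivative of the cutoff contributes
\[
\rho^{-1}\int_{\{\rho<n<2\rho\}}\big(-2\partial_sV\partial_nV\,\varphi_s+T_{nn}\varphi_n\big),
\]
which tends to $0$. So tangent fields are admissible. These include the radial fields about $a$.

(b) In the coordinates $(s,n)$, the Hopf differential is holomorphic in $P$ and locally bounded. By \eqref{slope}, its boundary values are $-\gamma(a)^2$. By reflection it is entire, and by the growth bound it is a polynomial of degree at most one. Being nonpositive on $\partial P$, it is a constant $-\gamma^2$. So $V$ is a convex function of $n$ alone, and $V=\gamma n^+$.

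(c) The blow-down of $V$ is $\gamma n^+$, so $M(a,\infty)=\pi q/2$ for all $a\in\partial P$. By \eqref{slope} and Lemma \ref{compact}, each blow-up of $Q$ at $a$ is a constant in $P$, equal to $0$ or $q$. Then $M(a,0+)$ is $\pi/2$ times this constant.

If the constant is $q$ at some $a$, then $V$ is homogeneous by (a). So $V=\gamma n^+$, which has no zero in $P$. Hence $q>0$ and the constant is $0$ at every $a$. This forces $\gamma(a)=0$, and so $\fint_{B_\rho(a)}|T|\to0$. The cutoff argument in (a) now applies to all test fields. Thus $V$ and its blow-down are stationary in the whole plane, and the jump rule gives $\gamma^2=q$.
\end{proof}

\begin{prop}\label{growth}
We have $v(x)\le C|x|^{3/2}$ near the origin.
\end{prop}

\begin{proof}
Put $N(a,\rho)=(\fint_{\partial B_\rho(a)}v^2)^{1/2}$, which is nondecreasing in $\rho$.

\emph{Step 1.} We prove a three-scale property, in the spirit of Simon \cite{Si}. For each $\beta\in(1,2)$ there is $K_0$ with the following property. If $a\in\Sigma$, $|a|+\rho\le1/K_0$ and $N(a,\rho)^2\ge K_0\rho^2(|a|+\rho)$, then
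\begin{equation}\label{three}
N(a,2\rho)\le2^\beta N(a,\rho)\quad\Longrightarrow\quad N(a,\rho)\le2^\beta N(a,\rho/2).
\end{equation}
Otherwise a sequence $v(a+\rho x)/N(a,\rho)$ converges in $B_2$ to a limit flow $V\not\equiv0$ with zero data. For this flow, $h_\beta(0,1)$ is at least as large as both $h_\beta(0,\frac12)$ and $h_\beta(0,2-)$. By \eqref{weiss} and \eqref{hprime}, $h_\beta$ is convex in $\log r$. So it is constant on $(\frac12,2)$, and $V$ is $\beta$-homogeneous in that annulus.

Each sector on which $V>0$ has opening $\pi/\beta\in(\pi/2,\pi)$. Exactly one such sector fits in $P$, and it does not fill $P$. The holomorphic Hopf differential then vanishes on an open set, so $V\equiv0$. This contradiction proves \eqref{three}.

\emph{Step 2.} Suppose that $m_j=2^{3j/2}N(0,2^{-j})$ is unbounded. Then $m_j\ge m_{j-1}$ for some $j$ with $j$ and $m_j$ as large as we like. By \eqref{three} with $\beta=\frac32$, the sequence increases from there on, to infinity. By Lemma \ref{limit}(b), every limit of $v(\rho x)/N(0,\rho)$ as $\rho\to0$ is $2n^+$. Consequently, for small $\rho$ and all $a\in\Sigma$ with $|a|\le\rho$,
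\begin{equation}\label{doub}
N(a,2\rho)\le2^{7/6}N(a,\rho),\qquad N(a,\rho)\ge\rho^{7/6}.
\end{equation}

\emph{Step 3.} We claim that $v(x)>0$ for all $x\in\Omega$ near $0$ with $d(x)\ge|x|^2$. Let $a\in\Sigma$ be nearest to $x$, and put $r=2|x|$. Then \eqref{doub} holds for all small $\rho\ge r$. If $r^2/8\le\rho\le r$, then $\rho^{7/3}\ge cr^{-1/3}\rho^2(|a|+\rho)$. So \eqref{three} with $\beta=\frac76$ propagates \eqref{doub} to all radii $2^{-i}r\ge r^2/8$. As $x\to0$, Lemma \ref{limit}(b) shows that the normalized rescalings of $v$ about $a$, at the scale $d(x)$, converge to $2n^+$. The point $x$ corresponds in the limit to a point with $n=1$. This proves the claim.

\emph{Step 4.} By Step 3 and Proposition \ref{hodo}(b), $v\circ\Psi^{-1}$ is positive and harmonic in the part of the disk $\{\Im\zeta>2|\zeta|^2\}$ near $0$. Hopf's lemma gives $v(\Psi^{-1}(it))\ge ct$, which contradicts $v=o(|x|)$. So $m_j$ is bounded, and the proposition follows by subharmonicity.
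\end{proof}

\subsection{The pressure and the tangent of \texorpdfstring{$\Sigma$}{the wall}}

The bounded function $Z'$ has nontangential limits at almost every real $\xi$. Define the normalized pressure on $\Sigma$ by
\[
p(\xi)=\lambda^2-\Im Z(\xi)-\lambda^2|Z'(\xi)|^{-2}.
\]
Let $T^+=(|\nabla v|^2-x_2\chi_+)I-2\nabla v\otimes\nabla v$. In Definition \ref{def}, integrate the terms of fluid 2 by parts over $Z(\{\Im w>t\})$, and let $t\to0$. For $\varphi$ supported near $0$ we obtain
\begin{equation}\label{force}
\int\big(T^+:D\varphi-\chi_+\varphi_2\big)dx=\int p(\xi)\,\varphi(Z(\xi))\cdot iZ'(\xi)\,d\xi .
\end{equation}
Let $\xi$ be a Lebesgue point of $pZ'$, and let $a=Z(\xi)$. Concentrating $\varphi$ at $a$ gives $|p(\xi)|\le C\liminf_{\rho\to0}\fint_{B_\rho(a)}|T^+|$. By \eqref{reif} and the formula of \cite{ACF}, we have $\fint_{B_\rho(a)}|\nabla v|^2\le C\fint_{B_t(a)}|\nabla v|^2$ for $\rho\le t$ and $t$ small. Recall that $L=\log Z'$. Caccioppoli's inequality now yields, for all small $t$,
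\begin{equation}\label{pbound}
|p(\xi)|+|\Re L(\xi)|\le C\Big(|a_2|+t^{-2}\sup_{B_t(a)}v^2\Big).
\end{equation}
Taking $t=|a|$ and using Proposition \ref{growth}, we get $|p(\xi)|+|\Re L(\xi)|\le C|\xi|$. By the Schwarz formula and reflection, there is a real number $\theta_0$ such that
\begin{equation}\label{schwarz}
L(w)=i\theta_0+\frac1{\pi i}\int_{-c}^c\Re L(\xi)\Big(\frac1{\xi-w}-\frac1\xi\Big)d\xi+R(w),
\end{equation}
where $R$ is holomorphic near $0$ and $R(0)=0$. Splitting the integral at $|\xi|=2|w|$ gives
\begin{equation}\label{Lexp}
L(w)=i\theta_0+\frac w{\pi i}\int_{2|w|<|\xi|<c}\frac{\Re L(\xi)}{\xi^2}\,d\xi+O\Big(|w|\log\frac{2|w|}{\Im w}\Big).
\end{equation}
We integrate $e^L$ along the segments from $0$ to $w+i|w|$ and from there to $w$. This shows that $Z(w)=e^{i\theta_0}w+O(|w|^2\log(1/|w|))$ in $\overline{B^+}$. The expansion of $u^-$ in Theorem A-1 follows. From now on $\theta_0\in[0,\pi]$, and we put
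\[
P_0=\{x\cdot\nu_0>0\},\qquad S_0=P_0\cap\{x_2<0\}=S(\theta_0-\pi,0).
\]

\subsection{The weighted density and the blow-up of the positive phase}

Put $v_r=v(rx)/r^{3/2}$ and $\chi_r=\chi_+(rx)$.

\begin{prop}\label{class}
As $r\to0$, the pair $(v_r,\chi_r)$ converges. Up to reflection, the limit $(V_0,\chi_K)$ is a row of Table \ref{tab}, or row {\rm(ii)} with $\theta_0=0$, or the pair $(0,0)$.
\end{prop}

\begin{proof}
By Proposition \ref{growth}, every sequence $r_k\to0$ yields a global limit flow $V$ in $P_0$, with data $(-x_2\chi,-\chi e_2)$. Here $\chi\in\{0,1\}$ is the strong limit of $\chi_{r_k}$. It vanishes outside $S_0$ and equals $1$ on $\{V>0\}$. The last term of \eqref{weiss} vanishes for $\beta=\frac32$, so $M_{3/2}(0,\cdot)$ is nondecreasing for $V$.

\emph{Step 1.} Suppose that this function is constant on an interval. Then $V$ is $\frac32$-homogeneous in the corresponding annulus, and we identify $(V,\chi)$ there. The function $\chi$ is locally constant in the interior of $\{V=0\}\cap S_0$. So if $V=0$, then $\chi=0$ or $\chi=\chi_{S_0}$.

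Otherwise $\{V>0\}$ is a single sector $S(\Theta,\Theta+\frac{2\pi}3)\subset S_0$, in which $|\nabla V|^2=A^2\rho$ with $A>0$. At least one side lies in the open half-plane $P_0$. On such a side the jump rule reads $A^2=-(1-\chi')\sin\theta$, where $\chi'$ is the value of $\chi$ beyond it. Hence $\chi'=0$ and $A^2=-\sin\theta>0$.

If both sides lie in $P_0$, then $\Theta=-5\pi/6$ and $\theta_0<\pi/6$. If the left side lies on $\partial P_0$, then $\Theta=\theta_0-\pi$ and $A^2=\sin(\pi/3-\theta_0)$, so $\theta_0<\pi/3$. The right side can lie on $\partial P_0$ only when $\theta_0=0$, and this is the mirror image of the previous case.

For the given $\theta_0$ there are thus finitely many profiles. On the interval, \eqref{hprime} gives $r^3M_{3/2}=\int_{B_r}(-x_2)\chi$. Differentiating, we see that the profile determines $M_{3/2}$. So the constant belongs to a finite set $\mathcal E$.

\emph{Step 2.} Let $m(s)$ be the quantity $M_{3/2}(0,e^s)$ formed with $v$ and $Q=-x_2\chi_+$. It is bounded and continuous. Suppose that it has no limit as $s\to-\infty$, and choose $c\notin\mathcal E$ strictly between its lower and upper limits.

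If $s_k\to-\infty$ and $m(s_k)=c$, then $m(s_k+\cdot)$ converges locally uniformly to a nondecreasing function. By Step 1, this function equals $c$ only at $0$. So whenever $m(s)=c$ and $s$ is sufficiently negative, we have $m<c$ on $[s-3,s-1]$ and $m(s+1)>c$. Take such an $s$, and let $s'<s-3$ be the largest point with $m(s')=c$. Then $m<c$ on $(s',s-1]$, which contradicts $m(s'+1)>c$.

So $m$ has a limit, and every limit of $(v_r,\chi_r)$ is one of the profiles of Step 1. The set of limits is connected and finite, hence a single point.
\end{proof}

We can now prove \eqref{loglaw} for each limit in Proposition \ref{class}. We put $\kappa=-\sqrt3/2$ for row (ii) with $\theta_0=0$, and $\kappa=0$ for the pair $(0,0)$. On $\partial P_0$, the trace of $-x_2\chi_K-|\nabla V_0|^2$ at the point $e^{i\theta_0}\xi$ is $\kappa\xi^-$. Moreover $Z'(r\xi)\to e^{i\theta_0}$ in $L^2_\loc$, since it converges weakly and its modulus tends to $1$. Rescaling \eqref{force}, we find that $p(r\xi)/r\rightharpoonup\kappa\xi^-$. Since $2\lambda^2\Re L=p+\xi\sin\theta_0+o(|\xi|)$, it follows that
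\[
\int_{r<|\xi|<2r}\frac{\Re L}{\xi^2}\,d\xi\to\frac\kappa{2\lambda^2}\log2 .
\]
So the integral in \eqref{Lexp} equals $(\frac\kappa{2\lambda^2}+o(1))\log(1/|w|)$. Integrating $e^L$ as before, we obtain
\[
e^{-i\theta_0}Z(\xi)=\xi-i\,\frac{\kappa+o(1)}{4\pi\lambda^2}\,\xi^2\log\frac1{|\xi|}.
\]
This is \eqref{loglaw}, because $x\cdot\nu_0=-\Im(e^{-i\theta_0}x)$.

\subsection{Cusps and air pockets}

Two limits in Proposition \ref{class} remain to be excluded. We start with a stopping argument, valid for any continuous subharmonic function $v\geq0$.

\begin{lem}\label{stop}
Let $0<\e\le\frac1{16}$ and $v(b_k)>0$. Suppose that $v\le Ct_k^{3/2}$ in $B_{t_k}(b_k)$, and that the density of $\{v>0\}$ in this disk tends to $0$. Then there are radii $\rho_k=o(t_k)$ such that the density in $B_{\rho_k}(b_k)$ equals $\e$, and
\[
\sup_{B_t(b_k)}v\le Ct^2t_k^{-1/2}\qquad\text{for }\rho_k\le t\le t_k .
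\]
\end{lem}

\begin{proof}
Take the largest radius below $t_k$ at which the density equals $\e$, and iterate \eqref{mvi}.
\end{proof}

Suppose also that $v=0$ in $\{x_2\ge0\}$, and let $y_k>0$ be the depth of $b_k$ below $\{x_2=0\}$. We then use the rescaling
\begin{equation}\label{resc}
v_k(x)=\frac{v(b_k+\rho_kx)}{\rho_k\sqrt{y_k+\rho_k}},\qquad q_k(x)=\frac{y_k-\rho_kx_2}{y_k+\rho_k}.
\end{equation}
The weight $-x_2$ becomes $q_k$. We have $v_k\to0$ locally uniformly, and $q_k$ tends to an affine function $q$. The set $\{q>0\}$ is the plane if $y_k/\rho_k\to\infty$. Otherwise it is a half-plane containing $\{x_2<0\}$.

\begin{prop}\label{nocusp}
Let $\theta_0<\pi$. If $b_k\to0$, $v(b_k)>0$ and $b_k/|b_k|\to e$, then $e\in\overline K$. In particular, the limit in Proposition \ref{class} is not $(0,0)$.
\end{prop}

\begin{proof}
Suppose that $e\notin\overline K$. Lemma \ref{stop} applies with $t_k=c|b_k|$ for a small $c$, and with $\e=\min\{\frac1{16},\frac{\pi-\theta_0}{4\pi}\}$. The rescaling \eqref{resc} gives the limit flow $0$ in a set $P$, with data $(q\chi,\chi\nabla q)$. Hence $\chi$ is a constant, $0$ or $1$, in the convex set $P\cap\{q>0\}$, and it vanishes elsewhere. Since $\fint_{B_1}\chi=\e$, this convex set has density $\e$ in $B_1$.

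The closures of $P$ and $\{q>0\}$ both contain $0$. As $\e<\frac12$, both sets must be half-planes. This means that $y_k+d(b_k)\le C\rho_k$.

We show that $\Sigma$ has not turned at the scale $\rho_k$. Let $Z(\xi_k)$ be a point of $\Sigma$ nearest to $b_k$. Lemma \ref{stop} and Proposition \ref{growth} give $v\le Ct^{3/2}$ in $B_t(b_k)$ for all small $t\ge\rho_k$. Applying \eqref{pbound} with $t=|a-b_k|+\rho_k$, we get
\[
|\Re L(\xi)|\le C(|\xi-\xi_k|+\rho_k).
\]
By \eqref{schwarz}, $|L'(\xi_k+it)|\le C\log(1/t)$ for small $t\ge\rho_k$. Thus
\[
|L(\xi_k+i\rho_k)-L(\xi_k+it)|\le Ct\log(1/t).
\]
Letting $k\to\infty$ and then $t\to0$, we find $L(\xi_k+i\rho_k)\to i\theta_0$. By \eqref{bilip}, $P$ is a translate of $P_0$. Therefore $P\cap\{q>0\}\supset S_0$, and its density is at least $(\pi-\theta_0)/2\pi>\e$. This is a contradiction.

The last assertion follows because $0\in\partial\{v>0\}$.
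\end{proof}

\begin{prop}\label{noair}
Suppose that the limit is given by row {\rm(ii)}, where $\theta_0=0$ is allowed. Then $v>0$ at all points of $\Omega$ near the origin with $\arg\Psi<\pi/3$.
\end{prop}

\begin{proof}
The functions $\tilde v_r(\zeta)=r^{-3/2}v(\Psi^{-1}(r\zeta))$ converge to $\frac23A\Im\zeta^{3/2}$, uniformly on bounded parts of $\{0\le\arg\zeta\le\frac{2\pi}3\}$. If the claim fails, there are $r_k\to0$ and $\eta_k\to0+$ such that $\tilde v_k=\tilde v_{r_k}$ vanishes at $1+i\eta_k$.

Let $h_k\ge\tilde v_k$ be the harmonic replacement of $\tilde v_k$ in $B^+_{1/2}(1)$. Then $\e_k:=\max(h_k-\tilde v_k)^{1/2}\to0$. By reflection, $h_k\to\frac23A\Im\zeta^{3/2}$ in $C^1$ near $1$. The harmonic function $\psi=\Re(\zeta-1)^2+2\Im\zeta$ satisfies $\psi\ge|\zeta-1|^2$ in the half-disk.

The function $h_k-\e_k\psi-\tilde v_k$ is positive at $1+i\eta_k$ for large $k$. It is nonpositive on the boundary, and harmonic where $\tilde v_k>0$. So it attains its maximum at an interior zero $\zeta_k$ of $\tilde v_k$. We have $|\zeta_k-1|^2\le\e_k$, and
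\[
(h_k-\e_k\psi)-(h_k-\e_k\psi)(\zeta_k)\le\tilde v_k\le h_k .
\]

Rescale $v$ about $\Psi^{-1}(r_k\Re\zeta_k)$, with $\rho_k=r_k\Im\zeta_k$ and $N_k=\rho_k\sqrt{r_k}$. By Proposition \ref{hodo}(b), we obtain a global limit flow with $A(n-1)\le V\le An$ in $P$. It vanishes at a point with $n=1$. Its data are as in Lemma \ref{limit}(c), with $q=\sin\theta_0$. Hence $A^2=\sin\theta_0$, which holds only for $\theta_0=\pi/6$. That value is not in row (ii).
\end{proof}

\begin{proof}[Proof of Theorem A-1 and Theorem A-2(1)]
For $\theta_0<\pi$, Proposition \ref{nocusp} excludes the limit $(0,0)$. For $\theta_0=\pi$ this limit is row (iii). Suppose that the limit is row (ii) with $\theta_0=0$. Then $\kappa<0$ and $\nu_0=-e_2$. By \eqref{loglaw}, $\Sigma\setminus\{0\}$ lies in $\{x_2>0\}$ near the origin. Proposition \ref{noair} then gives points with $v>0$ and $x_2>0$, contrary to Definition \ref{def}. All other assertions were proved above.
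\end{proof}

\subsection{Regularity at the corners}

We use two published results for harmonic viscosity solutions $w$ in $B_1$ with $0\in\partial\{w>0\}$. Each concludes that $\partial\{w>0\}$ is a $C^{1,\alpha}$ graph in $B_{1/2}$, with uniform bounds, provided that $\bar\e$ is small.
\begin{itemize}
\item In \cite[Theorem 1.1]{DS}, $w\ge0$ and $|\nabla w|=g$ on the free boundary. The hypotheses are $g(0)=1$, $[g]_{C^{0,1/2}}\le\bar\e$ and $(x_2-\bar\e)^+\le w\le(x_2+\bar\e)^+$.
\item In \cite[Theorem 1.1]{DFS}, $w$ is Lipschitz, is harmonic on both sides of the free boundary, and satisfies $(w^+_\nu)^2-(w_\nu^-)^2=1$ on it. The hypothesis is $\{x_2\le-\bar\e\}\subset\{w\le0\}\subset\{x_2\le\bar\e\}$ in $B_1$. The constants depend on the Lipschitz norm.
\end{itemize}
The viscosity condition holds at a point if the blow-ups there are piecewise linear and satisfy the free boundary condition.

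\begin{proof}[Proof of Theorem A-2(2)]
Let $b_k\in\partial\{v>0\}\setminus\{0\}$ tend to $0$. By Proposition \ref{nocusp} and the convergence of $v_r$, we have $b_k/|b_k|\to e\in\partial K$. We claim that $\partial\{v>0\}$ is a $C^{1,\alpha}$ graph in $B_{c|b_k|}(b_k)$, with scale-invariant bounds, for a fixed $c>0$.

\emph{Case 1: $e\in P_0$.} Let $\rho_k/|b_k|\to0$ slowly. The functions $-v(b_k+\rho_kx)/(\rho_k|b_k|^{1/2})$ satisfy the hypotheses of Lemma \ref{flat}, with $\lambda^2$ replaced by the depth of $e$. Thus, as in \eqref{reif}, $v$ is close to a one-sided linear function about every such boundary point $b$, at all scales much smaller than $|b|$. The blow-ups at $b$ are homogeneous by \eqref{weiss}. So they are one-sided linear functions, and their slope is $\sqrt{-b_2}$ by the jump rule. Now \cite{DS} proves the claim.

\emph{Case 2: $e\in\partial P_0$ and $\theta_0\neq\pi/6$.} By Proposition \ref{noair}, $\{v>0\}=\Omega$ near $b_k$. Reflecting $v\circ\Psi^{-1}$ gives $|\nabla v|\le C|x|^{1/2}$ there, so $u$ is uniformly Lipschitz. By \eqref{weiss} and \eqref{reif}, the blow-ups at points of $\Sigma$ have the form $\gamma_+(x\cdot\nu)^+-\gamma_-(x\cdot\nu)^-$ with $\gamma_\pm\geq0$. Since there is no air, the jump rule gives $\gamma_-^2-\gamma_+^2=\lambda^2$. Now \cite{DFS}, applied to $-u/\lambda$, proves the claim.

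\emph{Case 3: $e\in\partial P_0$, $\theta_0=\pi/6$ and $\Sigma\in C^{2,\alpha}$.} The pressure $\tilde p=\lambda^2-x_2-|\nabla u^-|^2$ is $C^1$ in $\overline{\{u<0\}}$. By \eqref{force}, $v$ is stationary in a full neighborhood of $0$, with data
\[
Q=-x_2\chi_++\tilde p\chi_-,\qquad f=-\chi_+e_2+\chi_-\nabla\tilde p .
\]
Since $\kappa=0$, we have $\tilde p=o(|x|)$ on $\Sigma$. So Lemma \ref{flat} applies as in Case 1. It shows that $\partial\{v>0\}$ is flat at all small scales, and that $|\nabla v|^2=-x_2-\tilde p\chi_\Sigma$ on it in the viscosity sense.

We check that $\tilde p\chi_\Sigma$ is Lipschitz on this part of $\partial\{v>0\}$. By \eqref{force}, $\tilde p=0$ on $\Sigma\setminus\partial\{v>0\}$. So if $a\in\Sigma$ and $\tilde p(a)\neq0$, then $\Sigma\subset\partial\{v>0\}$ in $B_{c|\tilde p(a)|}(a)$. A point $b\in\partial\{v>0\}\setminus\Sigma$ in the concentric disk of a quarter of that radius would violate flatness at the scale $2d(b)$. Hence $|\tilde p(a)|\le C|a-b|$ for all $b\in\partial\{v>0\}\setminus\Sigma$, as required. Again \cite{DS} proves the claim.

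By the claim and the Arzel\`a--Ascoli theorem, $r^{-1}\partial\{v>0\}$ converges to $\partial K$ in $C^1$ on annuli. This gives the two $C^1$ graphs.

Now let $\theta_0\ne\pi/6$. The description of $\Gtp$ follows from Propositions \ref{nocusp} and \ref{noair}. We have $p=0$ off $\Gtp$ and $p=-x_2-|\nabla v|^2$ on $\Gtp$. Boundary Schauder estimates give $|p|\le Cr$ and $[p]_{C^{0,\alpha}}\le Cr^{1-\alpha}$ on $\{r<|\xi|<2r\}$. So $\Re L$ is $C^{0,\alpha}$ on the real axis near $0$. By Privalov's theorem $L$ is $C^{0,\alpha}$, and $\Sigma$ is $C^{1,\alpha}$.
\end{proof}

\section{Existence of the singular profiles}\label{sec3}

The solutions below have bounded gradient, and they are piecewise $C^1$ away from the origin. Such a function is stationary once $Q-|\nabla u|^2$ is continuous across each arc of its free boundary. If $u$ is a solution with parameter $\lambda^2$, then $R^{3/2}u(x/R)$ is a solution with parameter $R\lambda^2$. So it suffices to realize each profile for one value of $\lambda$.

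\subsection{Explicit solutions}\label{explicit}

Let $0\le\theta_0\le\pi/6$ and $w=e^{-i\theta_0}x$. Take $u^+=V_0$ from row (i), and put
\[
u^-=\Im\int_0^w\sqrt{\lambda^2-w'\sin\theta_0}\,dw'\quad\text{for }\Im w>0,\qquad u^-=0\quad\text{otherwise}.
\]
On $\{\Im w=0\}$ we have $|\nabla u^-|^2=\lambda^2-x_2$. This realizes row (i).

Next, for small $\zeta$ with $\Im\zeta\le0$, define
\begin{equation}\label{hex}
x=\zeta-i\zeta^2,\qquad u_*(x)=\Im\int_0^\zeta\zeta'\sqrt{1+4\zeta'^2}\,d\zeta' .
\end{equation}
Put $u_*=0$ above the parabola $x_2=-x_1^2$. Below the parabola, $u_*$ is harmonic and odd in $x_1$, and it changes sign only across $\{x_1=0\}$. On the parabola, $u_*=0$ and $|\nabla u_*|^2=\zeta^2=-x_2$. The function $-x_2-|\nabla u_*|^2$ has gradient $-e_2$ at the origin, so it is positive below the parabola near $0$. The function $|u_*|-\lambda x_2^+$ realizes row (iii) with $\theta_0=0$.

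\subsection{The positive phase along a given wall}\label{wall}

Fix row (ii), or row (iii) with $\theta_0>0$, and a small $\delta>0$. Let $\mathcal K$ be the set of holomorphic functions $\ell$ in $B_1^+$ with $\ell(0)=0$ and $[\ell]_{C^{0,1/2}}\le\delta$. It is convex, and compact for uniform convergence. For $\ell\in\mathcal K$ define $Z$ by $Z(0)=0$ and
\[
Z'(w)=e^{i\theta_0+\ell(w)}\quad\text{if }\theta_0<\pi,\qquad Z'(w)=-e^{w(10i\delta+\ell(w))}\quad\text{if }\theta_0=\pi .
\]
The map $Z$ is univalent, and the wall $\Gamma=Z([-1,0))$ lies in $\{x_2<0\}$.

\begin{prop}\label{given}
There are $r_0,C>0$ such that for each $\ell\in\mathcal K$ there is a continuous function $v\ge0$ in $B_{2r_0}$ with the following properties.

{\rm(a)} The function $v$ is the modulus of a harmonic function in the region between $\Gamma$ and a second arc in $\{x_2<0\}$ issuing from $0$, and it vanishes elsewhere. It is positive in that region, except along one curve in the case of row {\rm(iii)} with $\theta_0\le\pi/3$. On the second arc $|\nabla v|^2=-x_2$. The blow-up of $v$ is the chosen profile.

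{\rm(b)} The function $U(\xi)=|\nabla v|^2(Z(\xi))$ satisfies $U(0)=0$ and $\|U\|_{C^{0,1/2}[-r_0,0]}\le C$. It depends continuously on $\ell$ in the uniform norm. If $\theta_0=\pi$, the same holds for $U(\xi)/\xi$.
\end{prop}

\begin{proof}
\emph{Step 1. Reference coordinates.} Let $\beta=\pi/3-\theta_0$ in row (ii) and $\beta=0$ in row (iii). Put $m=(\pi-\theta_0-\beta)/\pi\in[0,1)$. Let $G$ be the part of $B_{1/2}$ which contains the segment $e^{-i\beta}(0,\frac12)$ and lies between $\Gamma$ and its mirror image in $e^{-i\beta}\R$.

Write $\zeta=t+i\sigma$. Let $\phi$ map the strip $\{|\sigma|<\pi\}$ conformally onto $G$, and the real axis onto that segment, with $\phi(-\infty)=0$ and $\phi(0)=e^{-i\beta}/4$. For very negative $t$, the line $\sigma=-\pi$ is mapped into $\Gamma$.

As $t\to-\infty$, the domains $G$, rescaled about $\phi(t)$, converge to a sector of opening $2\pi m$, or to a strip if $m=0$. This is uniform in $\ell$. We apply the convergence theorems for conformal maps \cite[Chapters 1 and 2]{Po}. They show that $(\phi(t+\zeta)-\phi(t))/\phi'(t)$ converges to $\int_0^\zeta e^{m\zeta'}d\zeta'$, uniformly on bounded parts of the closed strip. In particular,
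\begin{equation}\label{phi}
\phi''/\phi'\to m\qquad\text{as }t\to-\infty,\ \text{uniformly for }|\sigma|\le3\text{ and }\ell\in\mathcal K .
\end{equation}
They also show that $\phi$ depends continuously on $\ell$. From now on we replace $\phi(\zeta)$ by $\phi(\zeta-t_0)$, with $t_0$ large and independent of $\ell$.

We seek $v$ in the form
\[
v(z(\zeta))=|\Im W(\zeta)|,\qquad z=\phi(\zeta+f(\zeta)),\qquad W=c_*e^{k\zeta},
\]
for $t<-1$ and $-\pi\le\sigma\le0$. Here $c_*>0$ and $k\in\{1,2\}$. The unknown $f$ is holomorphic and real on $\sigma=-\pi$. It will be small in $C^1$ and will decay as $t\to-\infty$, so that $z$ is univalent. Bernoulli's condition reads
\begin{equation}\label{bern}
-\Im z\,|z'|^2=W'^2\qquad\text{on }\sigma=0 .
\end{equation}
We use the spaces $X^j=e^{\tau t}H^j(\R)$ with $0<\tau<\frac14$. We also fix a smooth cutoff $\eta$ with $\eta=1$ for $t\le0$ and $\eta=0$ for $t\ge1$.

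\smallskip
\emph{Step 2. The tilted corner.} Here $m=\frac23$, and we take $k=1$. The map $x\mapsto(e^{i\beta}x)^{3/4}$ opens $G$ into a domain that is uniformly $C^{1,1/2}$ near $0$. The Kellogg--Warschawski theorem \cite[Chapter 3]{Po}, in the variable $e^{\zeta/2}$, gives
\[
\phi=c_\ell\,e^{-i\beta+2\zeta/3}\big(1+O(\e e^{t/4})\big)\qquad\text{for }t\le3 .
\]
Here $\e\to0$ as $t_0\to\infty$, and $c_\ell>0$ is continuous in $\ell$. Put $c_*^2=\frac49c_\ell^3\sin\beta$.

The unknown is $g=\Re f|_{\sigma=0}\in X^2$. It determines $f$ through the multiplier $e^{i(\sigma+\pi)\mu}/\cos\pi\mu$, which acts on $e^{\mu t}$ with $\Re\mu=\tau$. This multiplier is bounded for $-\pi\le\sigma\le0$. On $\sigma=0$ we have $\Im f=\tan(\pi\partial_t)g$. The logarithm of \eqref{bern} takes the form
\[
\mathcal Lg:=2g+2g'-\tfrac23\cot\beta\,\tan(\pi\partial_t)g=\mathcal R(g).
\]
Here $\mathcal R$ is a smooth function of $(t,f,f')$. It is the sum of a term quadratic in $(f,f')$ and a term that is $O(\e e^{t/4})$ together with its derivatives.

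The symbol $2(1+\mu)-\frac23\cot\beta\tan\pi\mu$ has finitely many zeros in $0\le\Re\mu\le\frac14$. Choose $\tau$ so that none lies on $\Re\mu=\tau$. Then $\mathcal L:X^2\to X^1$ is invertible. The restrictions of $X^1$ to $t<1$ form an algebra. So $g\mapsto\mathcal L^{-1}(\eta\mathcal R(g))$ is a contraction on a ball of radius $C\e$ in $X^2$. Its fixed point solves \eqref{bern} for $t\le0$, and it depends continuously on $\ell$.

\smallskip
\emph{Step 3. The hydrostatic profile: exact free surfaces.} Take $k=1$ if $\theta_0>\pi/3$, and $k=2$ otherwise. Then $s=2k-3m\in(0,2]$. Put
\[
\tau=s/10,\qquad E=W'^2/\phi'^3,\qquad \mathcal D=\partial_\zeta+\phi''/\phi' .
\]
By \eqref{phi}, we may assume that $|E'/E-s|\le\tau$ for $t\le3$ and $|\sigma|\le3$. Choose $c_*$ so that $E(0)=\e$ is small. On the line $\Lambda=\{\sigma=-1\}$ we then have, for $t\le3$,
\begin{equation}\label{E}
|E|\le C\e e^{0.9st},\qquad -1.1s\le\arg E\le-0.9s .
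\end{equation}

We parametrize solutions of \eqref{bern} by the classical inverse method of Sautreaux and Lewy \cite{Le}. Let $g$ be holomorphic in $\{|\sigma|<1\}$ and real on the axis. Put
\[
X=\phi+\phi'g,\qquad y=-\frac{W'^2}{X'^2},\qquad z=X+iy+\int_{-\infty}^\zeta\Big(\sqrt{X'^2-y'^2}-X'\Big).
\]
On the axis $\Im z=y$ and $|z'|=X'$, so \eqref{bern} holds. Let $\mathcal F(g)$ be defined by $z=\phi(\zeta+\mathcal F(g))$. With $Y=E(1+\mathcal Dg)^{-2}$, we have $\mathcal F(g)=\tilde f+O(\tilde f^2)$, analytically in $\tilde f$, where
\begin{equation}\label{ftilde}
\tilde f=g-iY+\frac1{\phi'}\int_{-\infty}^\zeta\phi'\Big(\sqrt{(1+\mathcal Dg)^2-(\mathcal DY)^2}-1-\mathcal Dg\Big).
\end{equation}

It remains to continue $\mathcal F(g)$ down to the wall. For $J\in X^2$ on $\Lambda$, put
\[
\mathcal CJ(\zeta)=\frac1{2\pi i}\int_\Lambda\frac{e^\zeta J(\zeta')}{e^{\zeta'}-e^\zeta}\,d\zeta',\qquad \Phi(\zeta)=\mathcal CJ(\zeta)+\overline{\mathcal CJ(\bar\zeta)} .
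\]
The function $\Phi$ is real on $\sigma=0$ and on $\sigma=-\pi$. Its upper trace on $\Lambda$ exceeds its lower trace by $J$. The upper trace $\mathcal C_+J$ of $\mathcal CJ$ is given by the multiplier $(1-e^{2\pi i\mu})^{-1}$. The trace of the second term of $\Phi$ is bounded from $X^2$ to every $X^j$.

Take $g=\Phi$ in $\{|\sigma|<1\}$. Define $f=\mathcal F(g)$ above $\Lambda$ and $f=\Phi$ below $\Lambda$. The two pieces match for $t\le0$ exactly when $J=g-\mathcal F(g)$ there. We write this as
\begin{equation}\label{match}
\mathcal AJ:=J+2iE(\mathcal C_+J)'=g-\mathcal F(g)+2iE(\mathcal C_+J)'=:\mathcal R(J).
\end{equation}

\smallskip
\emph{Step 4. Solution of the matching equation.} Extend the coefficient $E$ of $\mathcal A$ to all of $\Lambda$ by freezing its argument $t$ smoothly between $t=1$ and $t=2$. Then $|\partial_t^jE|\le C_j|E|\le C_j'\e$. After conjugation with $e^{\tau t}$, the operator $2i\partial_t\mathcal C_+$ is the Fourier multiplier
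\[
a(\omega)=\frac{2i\mu}{1-e^{2\pi i\mu}},\qquad\mu=\tau+i\omega .
\]
Up to exponentially small errors, $a=2i\mu$ as $\omega\to+\infty$ and $a=0$ as $\omega\to-\infty$. Thus $a=-2\omega^++O(1)$. By \eqref{E}, $\arg E$ stays away from $2\pi\mathbb Z$. Hence, for small $\e$,
\[
|1+Ea|\ge c(1+|Ea|).
\]
This bound would fail on the real axis, where $E>0$. That is the reason for matching on $\Lambda$.

It follows that the symbol $b=(1+Ea)^{-1}$ is bounded in $S^0_{1,0}$, uniformly in $\e$ and $\ell$. By the symbolic calculus \cite[Section 18.1]{Ho}, both $\Op(b)$ and $\Op(a)\Op(b)-\Op(ab)$ are uniformly bounded on $H^2$. Therefore
\[
(1+E\Op(a))\Op(b)=I+O(\e)\qquad\text{on }H^2 .
\]
A Neumann series gives a uniformly bounded right inverse $\mathcal G$ of $\mathcal A$ on $X^2$. For $J=\mathcal Gh$, the equation $\mathcal AJ=h$ then yields, on $\Lambda$,
\begin{equation}\label{gain}
\|g\|_{X^2}+\|Eg'\|_{X^2}\le C\|h\|_{X^2}.
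\end{equation}

We solve $h=\eta\mathcal R(\mathcal Gh)$ in a ball of radius $C\e$ in $X^2$. By \eqref{ftilde}, $\mathcal R$ is the sum of $iE$ and the following four terms, which we estimate for $t<1$.
\begin{itemize}
\item The linear term $-2iE(\mathcal Dg-(\mathcal C_+J)')$ has norm at most $C\e\|h\|_{X^2}$.
\item The term $iE\big((1+\mathcal Dg)^{-2}-1+2\mathcal Dg\big)$ is quadratic. In its second derivative, the worst products are $\mathcal Dg\cdot Eg'''$ and $Eg''\cdot g''$. Both are controlled by \eqref{gain}.
\item The integral in \eqref{ftilde} is quadratic in $\mathcal DY\in X^1$. The operator $\frac1{\phi'}\int_{-\infty}^\zeta\phi'(\cdot)$ maps $X^1$ to $X^2$, because $\Re(\phi''/\phi')\ge-\tau/3$.
\item The remainder $O(\tilde f^2)$ is quadratic in $\tilde f\in X^2$.
\end{itemize}
On the ball, each of these has norm $O(\e^2)$ and Lipschitz constant $O(\e)$. So there is a unique fixed point, and it solves \eqref{match} for $t\le0$.

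On $\Lambda$ and its mirror image, $g$, $g'$ and $Eg''$ are $O(\e e^{\tau t})$ for $t<1$. In the strip between these lines, $g$, $g'$ and $g''$ lie in the weighted Hardy space, with norm $O(\e)$. By the Poisson formula on rectangles, the pointwise bounds extend to the strip for $t\le0$. So $\mathcal F(g)$ is well defined there. By Morera's theorem, $f$ is holomorphic across $\Lambda$. Cauchy's estimates give $|f|+|f'|\le C\e e^{\tau t}$ for $t<-1$ and $-\pi\le\sigma\le0$.

If $\ell_j\to\ell$, the symbols converge locally smoothly and stay bounded. So the operators $\mathcal G$ converge strongly. The same holds for $h\mapsto2iE(\mathcal C_+\mathcal Gh)'=h-\mathcal Gh$. The uniform contractions therefore converge pointwise, and their fixed points converge.

\smallskip
\emph{Step 5. Conclusion.} Property (a) follows from the construction and the decay of $f$. For (b), let $x=z(t-i\pi)$ and $\varrho=|\phi'(t)|$. In both rows $|W|\le C\varrho^{3/2}$. By Step 1, $\varrho\le C|x|$. Also by Step 1, $v$ is harmonic and bounded by $C\varrho^{3/2}$ in $G\cap B_{c\varrho}(x)$, and it vanishes on the $C^{1,1/2}$ curve $\Gamma$. Boundary Schauder estimates give
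\[
|\nabla v|\le C\varrho^{1/2},\qquad[\nabla v]_{C^{0,1/2}}\le C\qquad\text{in }G\cap B_{c\varrho/2}(x).
\]
These two bounds imply the global bound for $U$. If $\theta_0=\pi$, then $m=0$, and \eqref{phi} gives $|W|\le C_N\varrho^N$ for every $N$. The same estimates then bound $U/\xi$. Finally, $U(\xi)$ is continuous in $\ell$ for each $\xi<0$, because $v$ is continuous in $\ell$ and $\nabla v$ is equicontinuous up to $\Gamma$. By the H\"older bounds, this continuity is uniform in $\xi$.
\end{proof}

\subsection{Coupling with the negative phase}

\begin{proof}[Proof of Theorem A-3]
Row (i), and row (iii) with $\theta_0=0$, were treated in Section \ref{explicit}. For the other entries of Table \ref{tab}, let $\ell\in\mathcal K$. Extend the function $U$ of Proposition \ref{given} by $U=-\Im Z$ for $\xi>0$. Let $\eta_0$ be a smooth cutoff supported in $(-r_0,r_0)$ and equal to $1$ near $0$. Put
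\[
b_\ell=-\tfrac12\eta_0\log(1+U/\lambda^2).
\]
Let $\mathcal T\ell$ be the Schwarz integral in the upper half-plane with real part $b_\ell$, or $b_\ell/\xi$ if $\theta_0=\pi$. We add an imaginary constant so that $\mathcal T\ell(0)=0$.

By Privalov's theorem, $[\mathcal T\ell]_{C^{0,1/2}}\le C\lambda^{-2}$ for large $\lambda$. So $\mathcal T$ maps $\mathcal K$ into itself when $\lambda$ is large. It is continuous, because the boundary data depend continuously on $\ell$ in $C^{0,1/4}$. By Schauder's theorem it has a fixed point.

For this fixed point, define $u^-(Z(w))=\lambda\Im w$ and $u^+=v$. Near the origin, $|\nabla u^-|^2=\lambda^2+U$ on $Z((-1,1))$. This is the two-phase condition for $\xi<0$ and the one-phase condition for $\xi>0$. Across a dividing streamline, $|\nabla v|$ is continuous. So $u=u^+-u^-$ is a variational solution with the chosen profile.

For case (I) we use two streams of fluid 2. For $(\ell_1,\ell_2)\in\mathcal K^2$, let $Z_j(0)=0$ and
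\[
Z_1'=-e^{w(20i\delta+\ell_1)},\qquad Z_2'=e^{w(-10i\delta+\ell_2)}.
\]
The first stream lies below a curve close to $x_2=-10\delta x_1^2$. The second lies above a curve close to $x_2=-5\delta x_1^2$. For small $\delta$, the errors are at most $\delta x_1^2$.

The left cusp between these curves is air. In the right cusp, let $v$ be the bounded harmonic function that vanishes on both curves and equals $1$ on $\{x_1=\frac12\}$. The cusp has width $O(x_1^2)$, so the maximum principle gives $v\le Ce^{-c/x_1}$.

On each curve, put $U_j=|\nabla v|^2$ for $x_1>0$ and $U_j=-x_2$ for $x_1<0$. As in Step 5 above, $U_j/\xi$ vanishes at $0$, is bounded in $C^{0,1/2}$, and is continuous in $(\ell_1,\ell_2)$. The same fixed point argument, now in $\mathcal K^2$, gives a solution for which $\{u<0\}$ has density $1$. Its zero set is connected, and $|\nabla u^+|^2\le x_2^-$ near the origin.
\end{proof}

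\section{The complete-degenerate case}\label{sec4}

\begin{proof}[Proof of Theorem B]
(1) The function $u_*$ of \eqref{hex} has all the required properties. Its free boundaries in $\{x_2<0\}$ are the two halves of the parabola and the vertical half-axis, across which $u_*$ is harmonic.

(2) Suppose that $0\in\Gtp$. We first show that $u=O(|x|^{3/2})$. Let $N(r)=(\fint_{\partial B_r}u^2)^{1/2}$. If $r^{-3/2}N(r)$ were unbounded, there would be dyadic radii $r_k\to0$ with $r_k^{-3/2}N(r_k)\to\infty$ and $N(2r_k)\le2^{3/2}N(r_k)$. By Lemma \ref{compact}, $u(r_kx)/N(r_k)$ would converge in $B_2$ to a nonzero function with zero data. Its Hopf differential would be holomorphic and vanish in $\{x_2>0\}$, which is impossible.

By \eqref{weiss}, a sequence $u(r_kx)/r_k^{3/2}$ therefore converges to a $\frac32$-homogeneous function. At most one sector of opening $2\pi/3$ fits in the lower half-plane. So we may assume that the limit of $u^-(r_kx)/r_k^{3/2}$ is zero. By \eqref{add} for $-u$, the perimeter of $r_k^{-1}\{u<0\}$ tends to $0$ locally in $\{x_2<0\}$. Hence $\chi_-(r_kx)$ tends to the constant $0$ or the constant $1$ there. In either case one of the two phases has lower density zero at the origin. This contradicts Lemma \ref{posden} below.
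\end{proof}

\appendix
\section{The additional free boundary condition}\label{app}

\begin{lem}\label{posden}
Let $v=u^+$ be continuous and subharmonic, vanish in $\{x_2\ge0\}$, and satisfy \eqref{add}. If $0\in\partial\{v>0\}$ and $v=O(|x|^{3/2})$, then $\{v>0\}$ has positive lower density at the origin.
\end{lem}

\begin{proof}
Suppose that the density in $B_{2t_k}$ tends to $0$ for some $t_k\to0$. Choose $b_k\in B_{t_k}$ with $v(b_k)>0$. Apply Lemma \ref{stop} with $\e=\frac1{16}$, and rescale by \eqref{resc}. Since $v_k\to0$, the measures $\Delta v_k\ge\sqrt{q_k}\,\mathcal H^1\lfloor_{\partial\{v_k>0\}}$ tend to $0$ locally. So $\chi_{\{v_k>0\}}$ tends to the constant $0$ or $1$ in $\{q>0\}$, and to $0$ elsewhere. The limiting density in $B_1$ is then $0$ or at least $\frac12$. But it equals $\frac1{16}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Lemma \ref{posden} excludes case (I) and the angle $\theta_0=\pi$. By the lower semicontinuity of the perimeter, \eqref{add} gives $\Delta V_0\ge\sqrt{x_2^-}\,|D\chi_K|$. In rows (ii) and (iii), on the ray $\theta=\theta_0-\pi$, this says that $A^2\ge\sin\theta_0$. So $\theta_0<\pi/6$ in row (ii), and $\theta_0=0$ in row (iii).

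Consider row (iii) with $\theta_0=0$. If $v$ were positive near $0$ in the sector $S(-\frac{9\pi}{10},-\frac\pi{10})$, comparison would give $v\ge c\rho^{5/4}$ on its axis. This contradicts Proposition \ref{growth}. So $u$ has zeros $b_k\to0$ in this sector.

By \eqref{add} and $V_0=0$, the length of $\partial\{v>0\}$ in $B_{|b_k|/10}(b_k)$ is $o(|b_k|)$. The density of $\{v>0\}$ in this disk tends to $1$. Hence, for large $k$, some circle about $b_k$ inside this disk lies in $\{v>0\}$. So $\{u=0\}$ and $\partial\{u>0\}$ have infinitely many components in every neighborhood of the origin. Either topological hypothesis excludes this.

Finally, the Stokes corners of Section \ref{explicit} satisfy \eqref{add} with equality. For the tilted corners of Theorem A-3 with $\theta_0<\pi/6$, we have on the interface
\[
\frac{|\nabla v|^2}{-x_2}\to\frac{\sin(\pi/3-\theta_0)}{\sin\theta_0}>1 .
\]
So they satisfy \eqref{add} near the origin. In all these examples $\partial\{u>0\}$ is a curve and $\{u=0\}$ is connected.
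\end{proof}

\end{document}
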